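\documentclass[12pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,setspace}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\Omega}
\newcommand{\Dc}{\overline{\Omega}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\zb}{\overline{z}}
\newcommand{\re}{\operatorname{Re}}
\onehalfspace
\title[A short proof of essential norm estimates]{A short proof of the essential
norm estimates for the $\dbar$-Neumann operator on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of \v{C}u\v{c}kovi\'c and \c{S}ahuto\u{g}lu
on the essential norm of the $\dbar$-Neumann operator on bounded convex domains.
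The proof uses neither Bergman kernels nor $L^2$ extension, and it needs no
boundary smoothness.
\end{abstract}
\maketitle

Let $\D\subset\C^n$ be a bounded pseudoconvex domain with boundary $b\D$, and
let $L^2_{(0,q)}(\D)$ be the Hilbert space of $(0,q)$-forms with the norm
$\|\sum' a_Jd\zb_J\|^2=\sum'\int_{\D}|a_J|^2dV$, where the sums run over
increasing multi-indices. For $1\leq q\leq n$ the complex Laplacian
$\Box_q=\dbar\dbar^*+\dbar^*\dbar$ has a bounded self-adjoint inverse $N_q$,
the $\dbar$-Neumann operator. On functions, the corresponding operator is
$N_0=(\dbar^*N_1)(\dbar^*N_1)^*$. The basic theory can be found in
\cite{ChenShaw,StraubeBook}.

On convex domains, compactness of $N_q$ is decided by the flat pieces of the
boundary. Call a nonempty, relatively open subset of an $m$-dimensional complex
affine subspace an \textit{affine variety of dimension $m$}. Fu and Straube
\cite{FuStraube} proved that for $q\geq 1$ the operator $N_q$ on a bounded convex
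domain is compact exactly when the boundary contains no affine variety of
dimension $q$. Zimmer \cite{Zimmer} extended this characterization, in terms of
analytic varieties, to domains of bounded intrinsic geometry. Some hypothesis on
the domain is needed: Wang, Yuan, and Zhang \cite{WangYuanZhang} recently
constructed a smooth bounded pseudoconvex domain in $\C^3$ that has a disc in its
boundary and a compact $N_1$.

The distance from $N_q$ to the compact operators is its \textit{essential norm},
\[\|N_q\|_e=\inf\{\|N_q-K\|:K\text{ is compact}\}.\]
\v{C}u\v{c}kovi\'c and \c{S}ahuto\u{g}lu \cite{CuckovicSahutoglu} made the
theorem of Fu and Straube quantitative by bounding $\|N_q\|_e$ from below in
terms of the size of the varieties in $b\D$. Their proof takes normalized Bergman
kernels on a slice transversal to a variety of maximal dimension, estimates them
by localization at a peak point, and extends them to $\D$ by a sharp form of the
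Ohsawa--Takegoshi theorem. A second argument handles varieties of dimension
$n-1$ in $C^1$ boundaries, and a series of lemmas leading to
$\|N_{q+1}\|_e\leq\|N_q\|_e$ carries the estimates to forms of lower degree.
Bergman kernel estimates also underlie the related noncompactness arguments in
\cite{FuStraube,CelikSahutogluStraube,Zimmer}.

Our purpose is to replace these steps by one observation. Suppose that $0\in b\D$
and $\re z_n>0$ on $\D$, and fix $s,t\in(0,1)$. Then the equation
$f(tz)=t^{-s}f(z)$ has infinitely many linearly independent holomorphic solutions
in $L^2(\D)$, namely complex powers of $z_n$. These functions are already defined
on all of $\D$, they are constant along the varieties in $b\D$ through $0$, and
the effect of the dilation $z\mapsto tz$ on their norms is known exactly. They
give the lower bounds in all degrees and all dimensions at once.

The rest of the argument for the lower bounds has earlier sources. Shrinking a
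boundary variety into $\D$ by convexity and integrating by parts on the resulting
slices is the method of \cite[Section 4]{FuStraube}, where the latter idea is
traced to Catlin \cite{Catlin81} and to Diederich and Pflug \cite{DiederichPflug}.
The quantity $\alpha_M$ below, the test function on a polydisc, and the choice of
the shrinking factor come from \cite{CuckovicSahutoglu}, where real powers of
$z_n$ are used for varieties of dimension $n-1$. Dilations and complex powers are
also familiar from Barrett's work on worm domains \cite{Barrett}.

The theorem has a compactness part as well, which \cite{CuckovicSahutoglu} quotes
from \cite{FuStraube}. To keep this note self-contained we prove that part too.
Like Fu and Straube, who generalize an argument of Sibony \cite{Sibony}, we verify
Catlin's Property $(P_q)$ by taking a maximum of functions attached to boundary
points. We write these functions down as quadratic polynomials, so that peak sets
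and Choquet theory are not needed.

The next section states the result, Theorem \ref{ThmMain}. The last section
contains a lemma on integration by parts, the lower bound
(Proposition \ref{PropLower}), the compactness statement
(Proposition \ref{PropCompact}), and the proof of the theorem.

\section*{The Main Result}

For a bounded open set $M\subset\C^m$, let $C^1_0(\overline{M})$ consist of the
real-valued $C^1$ functions on $\overline{M}$ that are zero on $bM$, and put
\[\alpha_M=\sup\left\{\frac{2\int_M\chi\,dV}{\|\nabla\chi\|_M}:
\chi\in C^1_0(\overline{M}),\ \chi\not\equiv0\right\}.\]
Here $\nabla$ is the real gradient and $\|\cdot\|_M$ is the norm of $L^2(M)$.
For a polydisc $D\subset\C^m$ with radii $r_1,\ldots,r_m>0$, put
\[\beta_D=\frac{r_1\cdots r_m}{\sqrt{r_1^{-2}+\cdots+r_m^{-2}}}.\]
A polydisc that degenerates to a point has $\beta_D=0$ and plays no role. These
definitions apply in any $m$-dimensional complex affine subspace of $\C^n$, by
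identifying it with $\C^m$ through a translation and a unitary map.

\begin{theorem}[{cf.\ \cite[Theorem 1]{CuckovicSahutoglu}}]\label{ThmMain}
Let $\D\subset\C^n$ be a bounded convex domain of diameter $\tau_{\D}$, let
$q_{\D}$ be the maximal dimension of an affine variety in $b\D$, and let
$0\leq q\leq n$.
\begin{itemize}
\item[i.] If $q>q_{\D}$, or if $q=q_{\D}=0$, then $\|N_q\|_e=0$.
\item[ii.] If $1\leq q\leq q_{\D}\leq n-1$, then
\[\|N_q\|_e\geq\frac{C(n,q_{\D})}{\tau_{\D}^{2q_{\D}}}
\sup\left\{\beta_D^2:D\subset b\D\text{ is a polydisc of dimension }q_{\D}\right\},\]
where
\[C(n,m)=\frac{(m+1)^{2m+2}(n-m)^{2n-2m}}{(n+1)^{2n+2}}\,\frac{3^{m-1}}{2^{2m+1}}.\]
\item[iii.] If $1\leq q\leq q_{\D}=n-1$, then
\[\|N_q\|_e\geq\frac{(n-1)!}{\pi^{n-1}\tau_{\D}^{2n-2}}
\sup\left\{\alpha_M^2:M\subset b\D\text{ is an affine variety of dimension }n-1\right\}.\]
\end{itemize}
\end{theorem}

The number $q_{\D}$ does not change if arbitrary analytic varieties are allowed
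\cite[Section 2]{FuStraube}. In \cite{CuckovicSahutoglu}, part iii.\ is stated
under the additional assumption that $b\D$ is $C^1$-smooth. That assumption can
therefore also be dropped from \cite[Corollary 1]{CuckovicSahutoglu}: a disc $D$
of radius $r$ has $\alpha_D^2\geq\pi r^4/2$ by \eqref{EqnPolydisc} below, so
iii.\ gives the following.

\begin{corollary}
If the boundary of a bounded convex domain $\D\subset\C^2$ contains an affine
analytic disc of radius $r$, then $\|N_1\|_e\geq r^4/(2\tau_{\D}^2)$.
\end{corollary}

\begin{remark}
The proof of ii.\ yields the constant
$4\,m!\left(\frac{n+1}{n-m}\right)^2C(n,m)$ in place of $C(n,m)$. It applies to
polydiscs of any dimension $m\geq q$ in $b\D$, maximal or not.
\end{remark}

\section*{Proofs}

We use the following standard facts about $N_q$ for $q\geq1$
(see \cite[Chapter 4]{ChenShaw} or \cite[Chapter 2]{StraubeBook}). Since
$\Box_qN_qF=F$, every $F\in L^2_{(0,q)}(\D)$ satisfies
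\begin{equation}\label{EqnEnergy}
\langle N_qF,F\rangle=\|\dbar N_qF\|^2+\|\dbar^*N_qF\|^2\geq\|\dbar^*N_qF\|^2.
\end{equation}
If $\dbar F=0$, then $u=\dbar^*N_qF$ solves $\dbar u=F$. If $F$ is smooth in
$\D$, then so is $u$, because $\Box_q$ acts on each coefficient as $-\Delta/4$.

\begin{lemma}\label{LemSlice}
Let $M\subset\C^m$ be a bounded open set and $1\leq q\leq m$. Suppose that
$v_1,\ldots,v_q$ are smooth near $\overline{M}$ and that
$\sum_{k=1}^q\partial v_k/\partial\zb_k$ equals a constant $c$. Then
\[\sum_{k=1}^q\|v_k\|_M^2\geq|c|^2\alpha_M^2.\]
\end{lemma}

\begin{proof}
Let $\chi\in C^1_0(\overline{M})$. Every line parallel to a real coordinate axis
meets $M$ in intervals at whose endpoints $\chi$ vanishes, so we may integrate by
parts with no assumption on $bM$. As $\chi$ is real,
$\sum_{k=1}^m|\partial\chi/\partial\zb_k|^2=|\nabla\chi|^2/4$. Hence
\[\left|c\int_M\chi\,dV\right|
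=\left|\sum_{k=1}^q\int_Mv_k\frac{\partial\chi}{\partial\zb_k}\,dV\right|
\leq\frac{\|\nabla\chi\|_M}{2}\left(\sum_{k=1}^q\|v_k\|_M^2\right)^{1/2}.\]
Divide by $\|\nabla\chi\|_M/2$ and take the supremum over $\chi$.
\end{proof}

Both lower bounds in Theorem \ref{ThmMain} are contained in the next proposition.

\begin{proposition}\label{PropLower}
Let $\D\subset\C^n$ be a bounded convex domain, $M\subset b\D$ an affine variety
of dimension $m$, and $1\leq q\leq m$. Then for every $0<\lambda<1$,
\[\|N_q\|_e\geq\lambda^{2m+2}(1-\lambda)^{2(n-m-1)}
\frac{m!}{\pi^m\tau_{\D}^{2m}}\,\alpha_M^2.\]
\end{proposition}

\begin{proof}
A real hyperplane that supports $\D$ at a point of $M$ contains $M$, since $M$ is
relatively open. After a translation and a unitary map we may thus assume that
\[0\in M\subset\C^m\times\{0\}\quad\text{and}\quad\D\subset\{\re z_n>0\}.\]
Write $z=(z',z'')\in\C^m\times\C^{n-m}$ and regard $M$ as a subset of $\C^m$. Let
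$G$ be the projection of $\D$ to $\C^{n-m}$, and for $z''\in G$ let
$\D(z'')=\{z':(z',z'')\in\D\}$. Each slice $\D(z'')$ lies in a ball of radius
$\tau_{\D}$, so its volume is at most $V_0=\pi^m\tau_{\D}^{2m}/m!$.

Put $t=1-\lambda$ and fix $0<s<1$. Let $\mathcal{H}$ be the linear span of the
holomorphic functions
\[z_n^{-s+2\pi ij/\log t},\qquad j=0,1,2,\ldots,\]
defined with the principal logarithm. They are exponentials in $\log z_n$ with
distinct exponents, so $\mathcal{H}$ is infinite dimensional. Each of them is
bounded by a multiple of $|z_n|^{-s}$, so $\mathcal{H}\subset L^2(G)$. Finally,
\begin{equation}\label{EqnDilation}
f(tz'')=t^{-s}f(z'')\quad\text{for all }f\in\mathcal{H}.
\end{equation}

Given $f\in\mathcal{H}$, consider the $\dbar$-closed form
$F=f(z'')\,d\zb_1\wedge\cdots\wedge d\zb_q$ on $\D$ and let $u=\dbar^*N_qF$. By
Fubini's theorem, $\|F\|^2\leq V_0\|f\|_G^2$. Comparing the coefficients of
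$d\zb_1\wedge\cdots\wedge d\zb_q$ in the equation $\dbar u=F$, we find
\[\sum_{k=1}^q\frac{\partial v_k}{\partial\zb_k}(z',z'')=f(z''),\]
where $(-1)^{k-1}v_k$ is the coefficient of $u$ with multi-index
$\{1,\ldots,q\}\setminus\{k\}$.

Let $z''\in G$ and pick $a\in\D(z'')$. Since $(a,z'')\in\D$ and
$\overline{M}\times\{0\}\subset\Dc$, convexity gives
$ta+\lambda\overline{M}\subset\D(tz'')$. A change of variables shows that
$\alpha_{ta+\lambda M}=\lambda^{m+1}\alpha_M$. So Lemma \ref{LemSlice}, applied to
the functions $v_k(\cdot,tz'')$ on $ta+\lambda M$, and \eqref{EqnDilation} give
\[\int_{\D(tz'')}|u(z',tz'')|^2\,dV(z')
\geq\lambda^{2m+2}\alpha_M^2\,t^{-2s}|f(z'')|^2.\]
Now integrate over $z''\in G$. The integral of the left side is at most
$t^{-2(n-m)}\|u\|^2$. Together with \eqref{EqnEnergy}, this yields
\[\langle N_qF,F\rangle\geq\|u\|^2\geq\gamma_s\|F\|^2,
\quad\text{where}\quad
\gamma_s=\frac{\lambda^{2m+2}t^{2(n-m-s)}\alpha_M^2}{V_0}.\]

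The forms $F$ make up an infinite dimensional space, which therefore contains an
orthonormal sequence $\{F_j\}$. If $K$ is compact, then $KF_j\to0$, and so
\[\|N_q-K\|\geq\limsup_{j\to\infty}|\langle(N_q-K)F_j,F_j\rangle|\geq\gamma_s.\]
Hence $\|N_q\|_e\geq\gamma_s$. Letting $s\to1$ finishes the proof.
\end{proof}

We turn to compactness. For a real $C^2$ function $\phi$, let
$H\phi(\xi)=\sum_{j,k}\phi_{z_j\zb_k}\xi_j\overline{\xi}_k$ be its complex Hessian
and let $\sigma_q(\phi)$ be the sum of the $q$ smallest eigenvalues of $H\phi$.
Equivalently, $\sigma_q(\phi)$ is the least trace of $H\phi$ on a $q$-dimensional
complex subspace. We use the following general criterion of Catlin
\cite{Catlin84}, extended to nonsmooth boundaries by Straube \cite{Straube97}; for
this formulation see \cite[Proposition 3.1]{FuStraube}.

\smallskip
\noindent\textit{Let $\D\subset\C^n$ be a bounded pseudoconvex domain and
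$1\leq q\leq n$. Suppose that $b\D$ has Property $(P_q)$: for every $T>0$ there is
a $C^2$ function $\phi$ on a neighborhood of $b\D$ with $0\leq\phi\leq1$ and
$\sigma_q(\phi)\geq T$. Then $N_q$ is compact.}
\smallskip

\begin{proposition}[Fu--Straube]\label{PropCompact}
If $\D\subset\C^n$ is a bounded convex domain and $q_{\D}<q\leq n$, then $N_q$ is
compact.
\end{proposition}

\begin{proof}
Fix $T>0$. Given $p\in b\D$, choose a real affine function $\ell$ with $\ell(p)=0$
and $\ell>0$ on $\D$. The convex set $S=\Dc\cap\{\ell=0\}$ lies in $b\D$ and has
nonempty interior in its real affine hull $p+E$. Thus $b\D$ contains an open piece
of a translate of the complex subspace $E\cap iE$, and so $\dim_{\C}(E\cap iE)<q$.
Let $P$ be the real orthogonal projection onto $E^{\perp}$ and put
$\rho(z)=|P(z-p)|^2$. The form
\[H\rho(\xi)=\tfrac12\left(|P\xi|^2+|P(i\xi)|^2\right)\]
is nonnegative and vanishes only on $E\cap iE$. Hence $\sigma_q(A\rho)\geq3T$ for
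some constant $A>0$. Since $\rho=0$ on $S$, the function $\ell$ is positive on the
compact set $\Dc\cap\{A\rho\geq1\}$. So for large $B$ the polynomial
$\phi_p=A\rho-B\ell$ satisfies
\[\phi_p(p)=0,\qquad\phi_p<1\text{ on }\Dc,\qquad
\sigma_q(\phi_p)\geq3T\text{ on }\C^n.\]

Select finitely many of these polynomials, say $\phi_1,\ldots,\phi_k$, so that the
sets $\{\phi_j>-1\}$ cover $b\D$, and form the usual smooth maximum
\[\phi=\frac1k\log\sum_{j=1}^k\e^{k\phi_j}.\]
As $0\leq\phi-\max_j\phi_j\leq(\log k)/k<1$, we have $-1<\phi<2$ near $b\D$. The
weights $\theta_j=\e^{k(\phi_j-\phi)}$ are positive with sum $1$, so the
Cauchy--Schwarz inequality gives
\[H\phi(\xi)-\sum_j\theta_jH\phi_j(\xi)
=k\sum_j\theta_j|\partial\phi_j(\xi)|^2
-k\Big|\sum_j\theta_j\,\partial\phi_j(\xi)\Big|^2\geq0.\]
Taking traces on $q$-dimensional subspaces, we get $\sigma_q(\phi)\geq3T$. Thus
$(\phi+1)/3$ is a function as required in Property $(P_q)$.
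\end{proof}

The theorem now follows quickly.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
For $q>q_{\D}$, part i.\ is Proposition \ref{PropCompact}. If $q=q_{\D}=0$, then
$N_1$ is compact. By \eqref{EqnEnergy} so is $\dbar^*N_1$, and hence so is
$N_0=(\dbar^*N_1)(\dbar^*N_1)^*$.

For ii., let $m=q_{\D}$ and let $D\subset b\D$ be a polydisc with radii
$r_1,\ldots,r_m>0$. In coordinates adapted to $D$, take
$\chi=\prod_{k=1}^m(1-|z_k|^2/r_k^2)$. Integration in polar coordinates gives
\[\int_D\chi\,dV=\prod_{k=1}^m\frac{\pi r_k^2}{2},\qquad
\|\nabla\chi\|_D^2=6\left(\sum_{k=1}^m\frac{1}{r_k^2}\right)
\prod_{k=1}^m\frac{\pi r_k^2}{3},\]
and consequently
\begin{equation}\label{EqnPolydisc}
\alpha_D^2\geq\frac{3^{m-1}\pi^m}{2^{2m-1}}\,\beta_D^2.
\end{equation}
Proposition \ref{PropLower} with $M=D$ and $\lambda=(m+1)/(n+1)$ then shows that
\[\|N_q\|_e\geq4\,m!\left(\frac{n+1}{n-m}\right)^2
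\frac{C(n,m)}{\tau_{\D}^{2m}}\,\beta_D^2
\geq\frac{C(n,m)}{\tau_{\D}^{2m}}\,\beta_D^2.\]

For iii., take $m=n-1$ in Proposition \ref{PropLower} and let $\lambda\to1$.
\end{proof}

\end{document}
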